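\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\C{\mathcal{C}}
\def\R{\mathcal{R}}
\def\B{\mathcal{B}}
\def\CNE{\mathcal{C}_{\rm NE}}
\def\CN{\mathcal{CN}}
\def\E{\mathbb{E}}
\def\snr{\mathsf{SNR}}
\def\inr{\mathsf{INR}}
\def\eps{\epsilon}
\def\own{\Phi^{\rm own}}
\def\intf{\Phi^{\rm int}}
\def\both{\Phi^{\rm both}}

\begin{document}
\title{The Nash Equilibrium Region of the Gaussian Interference Channel: Below One Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selfish users who may choose any code on an interference channel can settle only on certain rate pairs, which form the Nash equilibrium region. Berry and Tse showed that for the linear deterministic channel this region is the capacity region intersected with a box, and obtained the same description for the Gaussian channel to within one bit. We give an explicit region that approximates the Gaussian equilibrium region to within $\log_2(25/16)<0.644$ bit for all channel gains. The gap vanishes at high SNR for almost all exponents. No uniform constant below $0.530$ bit is valid for this region, and no outer bound of the form ``capacity region intersected with a box'' is uniformly accurate to better than $0.694$ bit. We also find the equilibrium region exactly for a new class of channels, and give a necessary and sufficient condition for it to be a single point. The same method lowers the one-bit gap of Etkin, Tse and Wang for the capacity region to $0.644$ bit.
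\end{abstract}

\section{Introduction}

The capacity region of a network lists the rates that its users can reach by designing their codes together. When the links belong to different owners, a joint design is useful only if nobody gains by abandoning it. Berry and Tse \cite{BT} made this requirement precise for the two-user interference channel (IC); see also \cite{YTL}. In their game a strategy is an arbitrary code, and the pay-off is the rate that it delivers reliably. The rate pairs that survive unilateral deviations form the Nash equilibrium region $\CNE$, a subset of the capacity region $\C$.

For the linear deterministic IC they proved that $\CNE=\C\cap\B$ for an explicit box $\B$. For the Gaussian IC they proved
\[
\C_{HK}\cap\B^-\subseteq\CNE\subseteq\C\cap\B,
\]
where $\B^-$ is $\B$ shortened by one bit, and $\C_{HK}$ is the Han--Kobayashi region \cite{HK} that Etkin, Tse and Wang \cite{ETW} had shown to be within one bit of $\C$. They obtained exact answers under strong interference, and under the noisy interference conditions of \cite{SKC,AV,MK}. Later papers carried the approximation over to channels with feedback \cite{PTPH,QPGP}. We know of no improvement for the channel without feedback. It is natural to ask whether the lost bit can be recovered, and whether the deterministic formula holds exactly for a suitable box.

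This paper has three main results. First, we describe $\CNE$ by an explicit region $\R$, with an error of at most $0.644$ bit that tends to zero at high SNR for almost all exponents (Theorem~\ref{th:main}). Second, we show that this constant is within $0.114$ bit of the best one for $\R$, and that the deterministic formula is false for every choice of box (Theorem~\ref{th:limits}). Third, we determine $\CNE$ exactly for a class of channels that includes all those with a unique equilibrium rate pair (Theorem~\ref{th:exact}). An explicit exact formula for all gains remains open.

Our converse replaces each user's signal by a two-layer Gaussian signal, whose parameters are read off from a noisy description of the original. If the description is an independent copy of the interference, as in \cite{ETW,TT}, one bit is lost. We use a sample from the posterior distribution instead. Posterior sampling is a standard device; it is used alongside rate-distortion quantities in \cite{LZ}, and the factor $1/4$ that it produces here also appears in the Bhattacharyya bound of \cite{KT}. Our equilibria are versions of the randomized Han--Kobayashi schemes of \cite{BT} with a free power split. The exact results use Wasserstein distance, which Polyanskiy and Wu \cite{PW} brought to the Gaussian IC.

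\section{Problem Formulation}

Throughout, $j$ is the user other than $i$. Logarithms are natural, so one bit is $\log 2$. The channel is
\[
y_i=h_{ii}x_i+h_{ij}x_j+z_i,\qquad i=1,2,
\]
with nonzero complex gains, noise $z_i\sim\CN(0,1)$, and average input power at most $1$. Put
\begin{gather*}
a_i=\snr_i=|h_{ii}|^2,\qquad b_i=\inr_{ij}=|h_{ij}|^2,\qquad \gamma_i=\frac{a_i}{1+b_i},\\
L_i=\log(1+\gamma_i),\qquad S_i=\log(1+a_i+b_i).
\end{gather*}

The game is that of \cite{BT}. User $i$ picks a block length and an encoder. In each block the encoder maps uniform message bits and a fresh random variable $\omega_i$ to a codeword. The variable $\omega_i$ is known only to transmitter $i$ and receiver $i$. The power is averaged over the block, the message and $\omega_i$. In the $\eps$-game, a user is \emph{reliable} if its average bit error probability is at most $\eps$ in every block. Its pay-off is its rate if it is reliable, and zero otherwise. A pair of strategies is an $\eta$-NE if no unilateral change raises a pay-off by more than $\eta$.

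A pair $R=(R_1,R_2)$ belongs to $\CNE$ if, for every $\eta>0$ and all small enough $\eps$, there is an $\eta$-NE at which both users are reliable and the rates are within $\eta$ of $R$.\footnote{Code rates form a countable set, so this slack in the rates is needed. The achievability proofs of \cite{BT} use it too.}

We first restate the game in terms of distributions. An \emph{input pair} consists of independent $X_1,X_2\in\mathbb C^n$ with $\E\|X_i\|^2\le n$, for some $n$. Let $Y_1,Y_2$ be the outputs. The letters $G$ and $Z$ denote $\CN(0,I_n)$ vectors independent of everything else. Define
\[
H_i=\tfrac1n I(X_1,X_2;Y_i),\qquad f_i(s)=\tfrac1n I(X_i;\sqrt s X_i+Z),\qquad I_i=\tfrac1n I(X_i;Y_i).
\]
Then $I_i=H_i-f_j(b_i)$ and $H_i\le S_i$. The function $f_i$ is nondecreasing, $f_i(s)\le\log(1+s)$, and $I_i\le f_i(a_i)$.

Call the pair \emph{$\eta$-stable} if neither user $i$ can raise $I_i$, or equivalently $H_i$, by more than $\eta$ by changing the law of $X_i$ within the power constraint. A pair with $H_i\ge S_i-\eta$ for both $i$ is $\eta$-stable. Every $\eta$-stable pair has $I_i\ge L_i-\eta$, because a white Gaussian input attains at least $L_i$ against any interference.

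\begin{lemma}\label{lem:red}
$R\in\CNE$ if and only if $(I_1,I_2)\to R$ along some sequence of $\eta$-stable input pairs with $\eta\to0$.
\end{lemma}
\begin{IEEEproof}
We use two facts. Let $\eps<1/2$, and let $h_2$ be the binary entropy in bits.
\begin{itemize}
\item If both block lengths divide $n$, the first $n$ symbols form an input pair, and later symbols are independent of them. By Fano's inequality for bit errors, a reliable user with rate $R_i'$ has $(1-h_2(\eps))R_i'\le I_i$.
\item Suppose user $j$ sends i.i.d.\ segments distributed as $X_j$. Then user $i$ faces a channel that is memoryless on segments. It can use $\omega_i$ to draw a long codebook with i.i.d.\ segments distributed as $X_i$, and thereby be reliable at any rate below $I_i$. Its own signal then consists of such i.i.d.\ segments.
\end{itemize}

Take a reliable $\eta$-NE with rates $R_i'$, and let $n$ be a common multiple of the block lengths. By the second fact, no law of $X_i$ gives $I_i>R_i'+\eta$. By the first, the actual law gives $I_i\ge(1-h_2(\eps))R_i'$. Letting $\eps,\eta\to0$ proves necessity.

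Conversely, take an $\eta$-stable pair with $\eta<\min_i L_i$. Let both users employ the random codes above, with rates in $(I_i-\eta,I_i)$. Suppose user $i$ deviates to a reliable code of rate $R_i'$, and consider a number of segments that spans whole blocks of both users. The mutual information over these segments is at most the sum over single segments. By concavity, the average of the summands is at most the value at the mixture of the segment laws, and this mixture meets the power constraint. Hence $(1-h_2(\eps))R_i'\le I_i+\eta$. For small $\eps$ the strategies are therefore a $3\eta$-NE.
\end{IEEEproof}

The same two facts give the usual multi-letter description of $\C$: it is the closure of the set of nonnegative pairs dominated by some $(I_1,I_2)$.

We use four standard inequalities for random vectors in $\mathbb C^n$ with finite second moments.
\begin{itemize}
\item \emph{Maximum entropy.} If $\E\|A-g(V)\|^2\le nv$ for some function $g$, then $h(A|V)\le n\log(\pi ev)$.
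\item \emph{The conditional entropy power inequality (EPI)} \cite{EK}. We have $e^{h(A+\sqrt tG|V)/n}\ge e^{h(A|V)/n}+\pi et$.
\item \emph{Costa's inequality} \cite{Costa}. The function $t\mapsto e^{h(A+\sqrt tG)/n}$ is concave. Since $s\,g(1/s)$ is concave whenever $g$ is, $e^{f_i(s)}$ is concave in $s$.
\item \emph{Talagrand's inequality} \cite{Tal}. For $Q=\CN(0,vI_n)$, the quadratic Wasserstein distance satisfies $W_2^2(P,Q)\le v\,\mathrm{KL}(P\|Q)$.
\end{itemize}

\section{The General Gaussian IC}

\subsection{Main Results}

Let $\R$ be the set of pairs $(R_1,R_2)$ for which there are $D_1,D_2\in[0,1]$ such that, for $i=1,2$,
\begin{align}
L_i\le R_i&\le\log\frac{1+a_i+b_iD_j}{1+b_iD_j},\label{eq:R1}\\
R_i&\le S_i-S_j+\log\frac{1+a_jD_j+b_j}{1+b_iD_j},\label{eq:R2}\\
R_1+R_2&\le S_j+\log\frac{1+a_iD_i+b_iD_j}{(1+b_1D_2)(1+b_2D_1)}.\label{eq:R3}
\end{align}
The set $\R$ is compact. Here $D_i$ is the power of user $i$'s private layer. Constraint \eqref{eq:R2} reflects selfishness: user $j$ insists on filling its common layer, and user $i$ pays for this. Write $\langle x\rangle=\max\{x,1/x\}$ and
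\[
K=\min_{i=1,2}\min\{a_i,\ \langle a_i/b_j\rangle,\ \langle\gamma_i/b_j\rangle\}.
\]

\begin{theorem}\label{th:main}
For every channel,
\[
\R\subseteq\CNE\subseteq\R+[0,\delta]^2,\qquad\text{where }\delta=\min\Big\{\log\frac{25}{16},\ 6K^{-1/4}\Big\}.
\]
\end{theorem}

The first term is less than $0.644$ bit. To interpret the second, let $a_i=P^{\alpha_i}$ and $b_i=P^{\beta_i}$ with positive exponents, and let $P\to\infty$. Then $\delta\to0$ unless some $\alpha_i$ equals $\beta_j$ or $\beta_1+\beta_2$. Away from these four hyperplanes, $\R$ is asymptotically exact.

\begin{theorem}\label{th:limits}
\begin{enumerate}
\item[(a)] If $\CNE\subseteq\R+[0,t]^2$ for all channels, then $t\ge1/e$, which exceeds $0.530$ bit.
\item[(b)] Let $t<\log\frac{1+\sqrt5}{2}$, a bound that exceeds $0.694$ bit. There is a channel such that, for every box $\B$ containing $\CNE$, some point of $\C\cap\B$ is at $\ell_\infty$-distance more than $t$ from $\CNE$.
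\end{enumerate}
\end{theorem}

Here a box is any product of two intervals. By (b), the identity $\CNE=\C\cap\B$ fails for Gaussian channels. Moreover, no outer bound of this form matches the uniform accuracy of Theorem~\ref{th:main}, even with the best box and the true capacity region.

The proof also applies to cooperative users. Let $\C_G\subseteq\C$ be the Han--Kobayashi region with Gaussian inputs, arbitrary power splits and no time-sharing; it is written out in \eqref{eq:HK} below.

\begin{corollary}\label{cor:cap}
Let $\delta_0=\log(25/16)$. If $(R_1,R_2)\in\C$, then $((R_1-\delta_0)^+,(R_2-\delta_0)^+)\in\C_G$.
\end{corollary}

The corresponding gap in \cite{ETW} is one bit, with a fixed power split. Sharper capacity bounds are known in particular regimes, for example \cite{Nam}, and the preprint \cite{Kh} argues for the optimality of Gaussian codebooks under weak interference. We do not use these works, and we know of no earlier gap below one bit for all gains and the whole region.

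\subsection{Proofs}

For a nonnegative quadruple $(r_1,D_1,r_2,D_2)$ define
\begin{align*}
\own_i&=r_i+\log(1+a_iD_i+b_i),\\
\intf_i&=r_j+\log(1+a_i+b_iD_j),\\
\both_i&=r_1+r_2+\log(1+a_iD_i+b_iD_j),\\
\Phi_i&=\min\{S_i,\own_i,\intf_i,\both_i\},\\
T_j&=\min\{\log(1+b_i),\ r_j+\log(1+b_iD_j)\}.
\end{align*}
These will be the values of $H_i$ and $f_j(b_i)$ when user $j$ sends a common layer of rate $r_j$ on top of a private layer of power $D_j$. The quadruple is \emph{saturating} if $\Phi_i=S_i$ for both $i$. Its \emph{rate pair} is then $(S_1-T_2,S_2-T_1)$.

\begin{lemma}\label{lem:par}
$\R$ is the set of rate pairs of saturating quadruples. Each of its points arises from one with $D_1,D_2\le1$.
\end{lemma}
\begin{IEEEproof}
Substitute $r_j=S_i-R_i-\log(1+b_iD_j)$. The two sides of \eqref{eq:R1} become $T_j=r_j+\log(1+b_iD_j)$ and $\intf_i\ge S_i$. Inequality \eqref{eq:R2} becomes $\own_j\ge S_j$, which forces $r_j\ge0$ when $D_j\le1$. Inequality \eqref{eq:R3} becomes $\both_i\ge S_i$.

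It remains to treat a saturating quadruple with $r_j+\log(1+b_iD_j)>\log(1+b_i)$, which includes the case $D_j>1$. Replace $(r_j,D_j)$ by $(0,1)$. The rate pair does not change. Now $\own_j=S_j$, $\intf_i=S_i$, $\both_i=\own_i$ and $\both_j=\intf_j$, so the quadruple is still saturating. After doing this for each such $j$, the substitution applies.
\end{IEEEproof}

\subsubsection{Non-equilibrium points}

A \emph{description} of $X_i$ is a random variable $V_i$ jointly distributed with it. Its cost and distortion are
\[
\rho_i=\tfrac1nI(X_i;V_i),\qquad D_i=\tfrac1n\E\|X_i-\E[X_i|V_i]\|^2\le1.
\]
We always take $(X_1,V_1)$, $(X_2,V_2)$ and the channel noise to be independent.

\begin{lemma}\label{lem:desc}
For any input pair and any descriptions, $H_i\le\Phi_i(\rho_1,D_1,\rho_2,D_2)$.
\end{lemma}
\begin{IEEEproof}
We have $h(Y_i)=I(V_1,V_2;Y_i)+h(Y_i|V_1,V_2)$. The first term is at most $n(\rho_1+\rho_2)$. By maximum entropy, the second is at most $n\log\big(\pi e(1+a_iD_i+b_iD_j)\big)$. So $H_i\le\both_i$. Replacing one or both descriptions by constants gives the other three bounds.
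\end{IEEEproof}

The next lemma is where selfishness enters. If a user's signal has a cheap and accurate description, the user gains by replacing the described part with a fresh Gaussian signal.

\begin{lemma}\label{lem:br}
In an $\eta$-stable pair, every description of $X_i$ satisfies
\[
\rho_i+\log(1+a_iD_i+b_i)\ge S_i-\eta,
\]
or equivalently $\rho_i+\log(1+\gamma_iD_i)\ge L_i-\eta$.
\end{lemma}
\begin{IEEEproof}
Let user $i$ deviate to $X_i'=X_i-\E[X_i|V_i]+\sqrt{1-D_i}\,G$, which has power $1$. Given $V_i$, the new output $Y_i'$ is a translate of $Y_i+h_{ii}\sqrt{1-D_i}\,G$. By maximum entropy, $e^{h(Y_i|V_i)/n}\le\pi e(1+a_iD_i+b_i)$. The EPI therefore gives
\[
\frac{h(Y_i'|V_i)-h(Y_i|V_i)}n\ge\log\Big(1+\frac{a_i(1-D_i)}{1+a_iD_i+b_i}\Big)=S_i-\log(1+a_iD_i+b_i).
\]
By stability, $h(Y_i'|V_i)\le h(Y_i')\le h(Y_i)+n\eta$. So the left side is at most $\frac1nI(V_i;Y_i)+\eta\le\rho_i+\eta$.
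\end{IEEEproof}

\begin{lemma}\label{lem:rep}
Let $b>0$. Every input $X$, with $f(b)=\frac1nI(X;\sqrt bX+Z)$, has a description whose cost $\rho$ and distortion $D$ satisfy
\[
\rho\le f(b)+\log(1-d/4),\qquad bD\le d,
\]
for some $d\in[0,4)$. In particular, $\rho+\log(1+bD)\le f(b)+\log(25/16)$.
\end{lemma}
\begin{IEEEproof}
Let $Y=\sqrt bX+Z$. Draw $V$ from the conditional law of $X$ given $Y$, conditionally independently of $X$. Then $(V,Y)$ has the same law as $(X,Y)$. Thus $Z'=Y-\sqrt bV$ is $\CN(0,I_n)$ and independent of $V$.

Put $d=\frac bn\E\|X-V\|^2=\frac1n\E\|Z-Z'\|^2$, so that $bD\le d$. By the parallelogram law,
\[
\E\Big\|Y-\sqrt b\,\frac{X+V}2\Big\|^2=\E\Big\|\frac{Z+Z'}2\Big\|^2=n\Big(1-\frac d4\Big).
\]
Since $h(Y|V)=n\log(\pi e)$, maximum entropy gives
\[
I(X;Y|V)=h(Y|V)-h(Y|X,V)\ge-n\log(1-d/4).
\]
The Markov chain $X-Y-V$ gives $I(X;V)+I(X;Y|V)=I(X;Y)<\infty$. This proves the bound on $\rho$ and shows that $d<4$. Finally, $(1+d)(1-d/4)=\frac{25}{16}-\frac14(d-\frac32)^2$.
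\end{IEEEproof}

\begin{lemma}\label{lem:tr}
Suppose that an input pair, a quadruple and numbers $\eta,t\ge0$ satisfy, for $i=1,2$,
\begin{equation}\label{eq:tr}
\own_i\ge S_i-\eta,\qquad\min\{\intf_i,\both_i\}\ge H_i,\qquad r_j+\log(1+b_iD_j)\le f_j(b_i)+t.
\end{equation}
Then the pair with coordinates $\max\{L_i,\ I_i-t-\eta\}$ lies in $\R$.
\end{lemma}
\begin{IEEEproof}
For both $j$, add $S_i-H_i+\eta$ to $r_j$. Each increment is at least $\eta$, so the new quadruple is saturating. Its $i$th rate is at least $L_i$, and at least
\[
S_i-(f_j(b_i)+t)-(S_i-H_i+\eta)=I_i-t-\eta.
\]
Now apply Lemma~\ref{lem:par}, and note that \eqref{eq:R1}--\eqref{eq:R3} remain true when $R_i$ is lowered to any value at least $L_i$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the outer bound in Theorem~\ref{th:main}]
It suffices to find, for each $\eta$-stable pair, a quadruple satisfying \eqref{eq:tr} with $t=\delta$. Indeed, let $R\in\CNE$. Lemmas~\ref{lem:red} and~\ref{lem:tr} and the compactness of $\R$ then show that the pair with coordinates $\max\{L_i,R_i-\delta\}$ lies in $\R$. Since $R_i\ge L_i$, the outer bound follows.

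\emph{The bound $t=\log(25/16)$.} Describe $X_j$ as in Lemma~\ref{lem:rep} with $b=b_i$, and take the quadruple $(\rho_1,D_1,\rho_2,D_2)$. The three conditions in \eqref{eq:tr} are Lemmas~\ref{lem:br}, \ref{lem:desc} and~\ref{lem:rep}, respectively.

\emph{The bound $t=6K^{-1/4}$.} We may assume $K\ge1$. Put
\[
\theta=K^{-1/4},\qquad M=1+1/\theta,\qquad\lambda=2M/\sqrt K\le4\theta.
\]
The function $e^{f_j}$ is concave, nondecreasing and at least $1$. Its supporting line at $b_i$ gives
\[
e^{f_j(s)}\le e^{f_j(b_i)}(1-\mu_j+\mu_js/b_i)\qquad(s\ge0),
\]
with $\mu_j\in[0,1)$. Define $\bar r_j\ge0$ and $D_j$ by
\[
e^{\bar r_j}=e^{f_j(b_i)}(1-\mu_j+\theta),\qquad x_j:=b_iD_j=\frac{\mu_j+\theta}{1-\mu_j+\theta}\in[1/M,M].
\]
Then
\begin{equation}\label{eq:tan}
f_j(s)\le\bar r_j+\log(1+sD_j)\qquad(s\ge0),
\end{equation}
and $\bar r_j+\log(1+b_iD_j)=f_j(b_i)+\log(1+2\theta)$. Take $r_j=\bar r_j+\lambda$. The third condition in \eqref{eq:tr} holds with $t=2\theta+\lambda\le6\theta$.

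For the second condition, let $\tau\ge1$ and $\tilde Y=Y_i+\sqrt{\tau-1}\,G$. Since $h(Y_i)\le h(\tilde Y)$ and the inputs are independent,
\[
H_i\le\tfrac1n\big[I(X_i;\tilde Y|X_j)+I(X_j;\tilde Y|X_i)\big]+\log\tau=f_i(a_i/\tau)+f_j(b_i/\tau)+\log\tau.
\]
(Such a bound is used in \cite{ZE}.) If $p,q>0$ satisfy $\langle p/q\rangle\ge K/M^2$, then $\tau=\max\{1,\sqrt{pq}\}$ gives
\[
\tau\Big(1+\frac p\tau\Big)\Big(1+\frac q\tau\Big)\le1+p+q+2\sqrt{pq}\le(1+p+q)\big(1+2\langle p/q\rangle^{-1/2}\big)\le(1+p+q)e^\lambda.
\]
First use \eqref{eq:tan} for both users, with $p=a_iD_i$ and $q=x_j$. Here $p/q=(a_i/b_j)(x_i/x_j)$, so $\langle p/q\rangle\ge K/M^2$, and we get $H_i\le\both_i$. Next use \eqref{eq:tan} for user $j$ and $f_i(s)\le\log(1+s)$ for user $i$, with $p=a_i$ and $q=x_j$. Here $p/q\ge K/M$, and we get $H_i\le\intf_i$.

For the first condition, apply Lemma~\ref{lem:br} to the description $\sqrt sX_i+Z$. It has cost $f_i(s)$ and distortion at most $1/s$. With \eqref{eq:tan},
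\[
L_i-\eta\le\bar r_i+\log\big[(1+sD_i)(1+\gamma_i/s)\big].
\]
Choose $s=\sqrt{\gamma_i/D_i}$, and put $y=\gamma_iD_i=x_i\gamma_i/b_j$, so that $\langle y\rangle\ge K/M$. The bracket equals
\[
1+y+2\sqrt y\le(1+y)\big(1+2\langle y\rangle^{-1/2}\big)\le(1+y)e^\lambda.
\]
Thus $r_i+\log(1+\gamma_iD_i)\ge L_i-\eta$, which is $\own_i\ge S_i-\eta$.
\end{IEEEproof}

\subsubsection{Achievable Nash equilibria}

Entropy formulas of the following type are known for random superposition codes; see \cite{BEK}. We include a proof.

\begin{lemma}\label{lem:ach}
For every quadruple with $D_1,D_2\le1$ there is a sequence of input pairs with $H_i\to\Phi_i$ and $f_j(b_i)\to T_j$ for $i=1,2$.
\end{lemma}
\begin{IEEEproof}
For each $j$, draw $M_j=\lceil e^{nr_j}\rceil$ independent words from $\CN(0,(1-D_j)I_n)$. Given these codebooks, let $W_j$ be a uniformly chosen word, and let $X_j=W_j+\sqrt{D_j}\,G_j$. Fix $g_1,g_2\in\mathbb C$ and put $Y=g_1X_1+g_2X_2+Z$. For $A\subseteq\{1,2\}$ let
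\[
v_A=1+\sum_{j\in A}|g_j|^2D_j+\sum_{j\notin A}|g_j|^2,\qquad\Phi=\min_A\Big[\sum_{j\in A}r_j+\log v_A\Big].
\]
We claim that $J_n=\frac1nI(X_1,X_2;Y)$, a function of the codebooks, tends to $\Phi$ in probability.

The average power of codebook $j$ tends to $1-D_j$ in $L^1$. So the computation in Lemma~\ref{lem:desc}, with $V_j=W_j$, gives $J_n\le\Phi+\xi_n$, where $\E|\xi_n|\to0$.

For the lower bound, let $p$ be the density of $Y$ given the codebooks. It is an average over $M_1M_2$ pairs of words. Let $p_A$ be the density of $\CN(\sum_{j\in A}g_jW_j,\,v_AI_n)$. Group the pairs according to the set $A$ of users whose index is the transmitted one. Averaging over the words that were not sent gives
\[
\E[p(Y)\mid W_1,W_2,Y]\le\sum_Ap_A(Y)\prod_{j\in A}M_j^{-1}.
\]
By Jensen's inequality,
\[
\E[-\log p(Y)]\ge\E\min_A\Big[\sum_{j\in A}\log M_j-\log p_A(Y)\Big]-\log4.
\]
Over the ensemble, $Y-\sum_{j\in A}g_jW_j\sim\CN(0,v_AI_n)$. Hence $-\frac1n\log p_A(Y)\to\log(\pi ev_A)$ in $L^1$, and $\liminf\E J_n\ge\Phi$. The nonnegative variable $\Phi+\xi_n-J_n$ therefore has mean tending to zero, which proves the claim.

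For fixed $\zeta\in(0,1)$, the inputs $\sqrt{1-\zeta}\,X_j$ meet the power constraint with probability tending to one. Apply the claim to the four pairs of gains that define $H_1$, $H_2$, $f_1(b_2)$ and $f_2(b_1)$, each scaled by $\sqrt{1-\zeta}$. Fix codebooks that are good for all four, and let $\zeta\to0$ slowly.
\end{IEEEproof}

For a saturating quadruple, these pairs have $H_i\to S_i$. They are therefore $\eta$-stable with $\eta\to0$, and $I_i\to S_i-T_j$. Lemmas~\ref{lem:red} and~\ref{lem:par} now give $\R\subseteq\CNE$, which completes the proof of Theorem~\ref{th:main}.

One family of equilibria will be needed again. Put
\[
U_i^*=\max\big\{L_i,\ \min\{\log(1+a_i),\ S_i-L_j\}\big\}.
\]
The quadruple $(0,1,r,0)$ is saturating exactly when $r\ge\max\{S_1-\log(1+a_1),L_2\}$. Its rate pair is $(\max\{L_1,S_1-r\},L_2)$. Hence, for every channel,
\begin{equation}\label{eq:seg}
[L_1,U_1^*]\times\{L_2\}\subseteq\R\qquad\text{and, by symmetry,}\qquad\{L_1\}\times[L_2,U_2^*]\subseteq\R.
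\end{equation}

\subsubsection{Limits of the approximations}

\begin{IEEEproof}[Proof of Theorem~\ref{th:limits}(a)]
Take $b_1=b_2=k$, $a_1=k(k+1)$ and $a_2=k/(k+1)$, with $k$ large. Since $1+a_1D_1+b_1=(1+k)(1+b_2D_1)$, inequality \eqref{eq:R2} forces $R_2=L_2$ throughout $\R$.

Fix a rational $\theta\in(0,1)$. Split the block into two independently coded parts, of relative lengths $\theta$ and $1-\theta$. User 2 has power $1/\theta$ on the first part and is silent on the second. User 1 has powers
\[
p=1-\frac{1/\theta-1}{k+1}\qquad\text{and}\qquad p'=1+\frac1{k+1}.
\]
Both average powers equal $1$. On each part, the total signal power at receiver $i$ is $a_i+b_i$.

On the second part, user 1 sends a white Gaussian signal, so both outputs have maximal entropy. On the first part, use Lemma~\ref{lem:ach} with the gains rescaled by the powers, and with the quadruple $(r,0,0,1)$, where $r=S_1-\log(1+k/\theta)$. This quadruple is saturating if $r+\log(1+a_2/\theta)\ge S_2$. That holds for large $k$, because the left side is $\log k+\log(1+\theta)+o(1)$, while $S_2=\log k+o(1)$.

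So $H_i\to S_i$ for both $i$, and we obtain a point of $\CNE$. At this point,
\[
R_2-L_2\ge\log(1+k)-\theta r-(1-\theta)\log(1+kp').
\]
As $k\to\infty$, the right side tends to $\theta\log(1/\theta)$. Now let $\theta\to1/e$.
\end{IEEEproof}

The constant $1/e$ arises in the same way as the loss of a white input against water-filling in the work of Zamir and Erez \cite{ZE}.

\begin{IEEEproof}[Proof of Theorem~\ref{th:limits}(b)]
Take $a_1=a_2=k^6$, $b_1=k^4$ and $b_2=k^5$. Put $\ell=\log k$, and let $k\to\infty$. Up to $o(1)$ terms,
\[
(L_1,U_1^*,L_2,U_2^*)=(2\ell,5\ell,\ell,4\ell).
\]
By \eqref{eq:seg}, every box containing $\CNE$ contains $[L_1,U_1^*]\times[L_2,U_2^*]$.

Consider the quadruple $(\frac74\ell,\,k^{-19/4},\,\frac{11}4\ell,\,k^{-17/4})$. Up to $o(1)$ terms, it has
\[
\Phi_1=\tfrac{23}4\ell,\qquad T_2=\tfrac{11}4\ell,\qquad\Phi_2=6\ell,\qquad T_1=2\ell.
\]
By Lemma~\ref{lem:ach}, $(\Phi_1-T_2,\Phi_2-T_1)\in\C$. Hence there is a point $Q=(3\ell,4\ell)+o(1)$ that lies in $\C$ and in every such box.

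Now let $R\in\R$, and put $x=b_2D_1$. Inequality \eqref{eq:R2} with $i=2$ and inequality \eqref{eq:R3} with $i=1$ give, uniformly in $D_1$ and $D_2$,
\[
k^{-4}e^{R_2}\le\frac1{1+x}+o(1),\qquad k^{-7}e^{R_1+R_2}\le\frac x{1+x}+o(1).
\]
Therefore
\[
k^{-4}e^{R_2}+k^{-7}e^{R_1+R_2}\le1+o(1).
\]
Since $K\to\infty$, Theorem~\ref{th:main} extends this inequality to $\CNE$. If a point of $\CNE$ were within $t$ of $Q$ for arbitrarily large $k$, we would get $e^{-t}+e^{-2t}\le1$. This means $e^t\ge(1+\sqrt5)/2$, contrary to the hypothesis.
\end{IEEEproof}

\subsubsection{The capacity region}

For $D_1,D_2\in[0,1]$, let $N_i=1+b_iD_j$ and
\[
A_i=\log\frac{N_i+a_iD_i}{N_i},\quad B_i=\log\frac{N_i+a_i}{N_i},\quad E_i=\log\frac{1+a_iD_i+b_i}{N_i},\quad F_i=S_i-\log N_i.
\]
In the compact form of \cite{CMGE}, $\C_G$ is the union over $(D_1,D_2)$ of the sets of nonnegative pairs satisfying, for $i=1,2$,
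\begin{equation}\label{eq:HK}
R_i\le B_i,\qquad R_1+R_2\le\min\{A_i+F_j,\ E_1+E_2\},\qquad2R_i+R_j\le A_i+F_i+E_j.
\end{equation}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:cap}]
Take any input pair, and describe $X_j$ by Lemma~\ref{lem:rep} with $b=b_i$. Then $R_i':=I_i-\delta_0\le H_i-\rho_j-\log N_i$. By Lemma~\ref{lem:desc},
\[
R_i'\le\min\{F_i-\rho_j,\ \ E_i+\rho_i-\rho_j,\ \ B_i,\ \ A_i+\rho_i\}.
\]
Each inequality in \eqref{eq:HK} is a sum of these in which the $\rho$'s cancel. So $R'\in\C_G$ if both coordinates are nonnegative. If $R_j'<0$, use $(D_i,D_j)=(1,0)$ instead, for which \eqref{eq:HK} allows $R_i=\log(1+a_i)$ and $R_j=0$. Since $\C_G$ is closed and is preserved by lowering rates, the corollary follows.
\end{IEEEproof}

\section{Exact Characterizations}

\subsection{Main Results}

\begin{theorem}\label{th:exact}
\begin{enumerate}
\item[(a)] Suppose that
\begin{equation}\label{eq:hyp}
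b_2\big(b_1+\max\{1,b_1/\gamma_2\}\big)\le a_1\qquad\text{and}\qquad b_1\le\gamma_2(1+a_1).
\end{equation}
Then $\CNE=\R=[L_1,U_1^*]\times\{L_2\}$. The same holds with the users exchanged.
\item[(b)] $\CNE$ is a single point if and only if
\[
\inr_{12}(1+\inr_{21})\le\snr_2\qquad\text{and}\qquad\inr_{21}(1+\inr_{12})\le\snr_1.
\]
That point is $(L_1,L_2)$.
\item[(c)] If $b_i\ge\min\{4\gamma_j,a_j\}$, the largest value of $R_i$ on $\CNE$ is $U_i^*$.
\end{enumerate}
\end{theorem}

Consider a symmetric channel with SNR $a$ and INR $b$. Berry and Tse deduced uniqueness from the noisy interference condition $4b(1+b)^2\le a$, under which $(L_1,L_2)$ attains the sum capacity. Part (b) shows that the true threshold is $b(1+b)\le a$. In terms of $\log b/\log a$, the range grows from $1/3$ to $1/2$.

At the threshold, the only equilibrium gives each user $\log(1+b)$, whereas time division gives each user $\frac12\log(1+2b+2b^2)$, which is larger. So uniqueness does not imply efficiency. This differs from the deterministic IC, which always has an efficient equilibrium \cite{BT}.

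\subsection{Proofs}

Achievability is given by \eqref{eq:seg}, so only converses are needed. Fix a sequence of $\eta$-stable pairs with $\eta\to0$; the symbol $o(1)$ refers to this sequence. Centering an input changes neither the mutual informations nor stability, so we assume $\E X_i=0$. Let $\kappa=b_1b_2/(a_1a_2)$. The condition $\kappa<1$ is familiar from the game in which only power spectra may be chosen \cite{EPT}.

The first step shows that both outputs have nearly maximal entropy. The reason is that each user can make its own output a noisy copy of the other user's output.

\begin{lemma}\label{lem:sat}
If $\kappa<1$ and $b_i\le\gamma_j(1+a_i)$ for $i=1,2$, then $H_i=S_i-o(1)$ for $i=1,2$.
\end{lemma}
\begin{IEEEproof}
Let $c=h_{12}h_{21}/(h_{11}h_{22})$, so that $|c|^2=\kappa$. Let user $i$ deviate to $cX_i+\sqrt{1-\kappa}\,G$, which meets the power constraint. Its output becomes
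\[
\frac{h_{ij}}{h_{jj}}(h_{jj}X_j+h_{ji}X_i)+h_{ii}\sqrt{1-\kappa}\,G+Z_i.
\]
This has the law of $\frac{h_{ij}}{h_{jj}}Y_j+\sqrt\nu\,G'$, where
\[
\nu=1+a_i(1-\kappa)-b_i/a_j=1+a_i-b_i/\gamma_j\ge0.
\]
Stability and the EPI give $e^{H_i+\eta}\ge\frac{b_i}{a_j}e^{H_j}+\nu$. Also $e^{S_i}=\frac{b_i}{a_j}e^{S_j}+\nu$. Hence the deficits $\Gamma_i=e^{S_i}-e^{H_i}\ge0$ satisfy $\Gamma_i\le\frac{b_i}{a_j}\Gamma_j+o(1)$. Combining the two inequalities gives $\Gamma_i\le\kappa\Gamma_i+o(1)$.
\end{IEEEproof}

The second step passes from the outputs to the inputs. For $t>0$ define
\[
w_i(t)=n^{-1/2}\,W_2\big(X_i+\sqrt t\,G,\ \CN(0,(1+t)I_n)\big).
\]
Adding the same independent noise to both sides of a coupling shows that $w_i$ is nonincreasing.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(i)] If $H_i=S_i-o(1)$ and $t\ge1/b_i$, then
\[
\sqrt{a_i}\;w_i\big(b_i(1+t)/a_i\big)\le\sqrt{b_i}\;w_j(t)+o(1).
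\]
\item[(ii)] If $w_i(1/s)=o(1)$, then $f_i(s)=\log(1+s)-o(1)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) Since $\E\|Y_i\|^2\le ne^{S_i}$, the divergence of $Y_i$ from $\CN(0,e^{S_i}I_n)$ is at most $n(S_i-H_i)$. By Talagrand's inequality, their $W_2$ distance is $o(1)\sqrt n$. Add independent Gaussian noise of variance $b_it-1$ to both. This shows that
\[
h_{ii}X_i+h_{ij}(X_j+\sqrt t\,G)
\]
is within $o(1)\sqrt n$ of $\CN(0,(a_i+b_i(1+t))I_n)$.

Now replace $X_j+\sqrt t\,G$ by an optimally coupled $\CN(0,(1+t)I_n)$ vector, with the coupling independent of $X_i$. This moves the law by at most $\sqrt{nb_i}\,w_j(t)$. By circular symmetry, the result has the law of $h_{ii}(X_i+\sqrt{t'}\,G)$, where $t'=b_i(1+t)/a_i$. The triangle inequality proves (i).

(ii) Put $t=1/s$, fix $\zeta>0$, and let $v=1+t+\zeta$ and $A=X_i+\sqrt{t+\zeta}\,G$. Two Gaussians with covariance $\zeta I_n$ and means $x,x'$ have divergence $\|x-x'\|^2/\zeta$. By convexity of divergence, applied to the optimal coupling,
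\[
\tfrac1n\mathrm{KL}\big(A\,\|\,\CN(0,vI_n)\big)\le w_i(t)^2/\zeta=o(1).
\]
Also $w_i(t)=o(1)$ implies $\frac1n\E\|A\|^2=v-o(1)$. Together these give $\frac1nh(A)=\log(\pi ev)-o(1)$. Hence
\[
f_i(s)\ge f_i\Big(\frac1{t+\zeta}\Big)=\log\Big(1+\frac1{t+\zeta}\Big)-o(1).
\]
Let $\zeta\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:exact}]
(a) The first condition in \eqref{eq:hyp} gives $b_2\le\gamma_1$ and $a_1>b_1b_2/\gamma_2>b_1b_2/a_2$. So $\kappa<1$. With the second condition, Lemma~\ref{lem:sat} applies, and $H_i=S_i-o(1)$ for both $i$.

Lemma~\ref{lem:W}(i) with $i=2$ and $t=1/b_2$ gives
\[
w_2(1/\gamma_2)\le\sqrt{b_2/a_2}\;w_1(1/b_2)+o(1).
\]
Next take $i=1$ and $t=\max\{1/b_1,1/\gamma_2\}$. The first condition in \eqref{eq:hyp} says exactly that $b_1(1+t)/a_1\le1/b_2$. By monotonicity,
\[
w_1(1/b_2)\le\sqrt{b_1/a_1}\;w_2(1/\gamma_2)+o(1).
\]
Since $\kappa<1$, both $w_1(1/b_2)$ and $w_2(1/\gamma_2)$ are $o(1)$. Lemma~\ref{lem:W}(ii) and monotonicity now give
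\[
f_1(b_2)=\log(1+b_2)-o(1),\qquad f_2(b_1)\ge\log(1+\min\{b_1,\gamma_2\})-o(1).
\]
As $I_i=H_i-f_j(b_i)$, every $R\in\CNE$ has $R_2=L_2$ and $R_1\le\max\{L_1,S_1-L_2\}$. Also $L_1\le R_1\le\log(1+a_1)$. So $R$ lies in the stated segment, and \eqref{eq:seg} gives the reverse inclusion.

(b) The stated conditions are $b_1\le\gamma_2$ and $b_2\le\gamma_1$. They imply \eqref{eq:hyp} and $U_1^*=L_1$, so (a) gives $\CNE=\{(L_1,L_2)\}$. If instead $b_i>\gamma_j$ for some $i$, then $U_i^*>L_i$, and \eqref{eq:seg} gives a nondegenerate segment of equilibria.

(c) By \eqref{eq:seg} and $I_i\le\log(1+a_i)$, it suffices to show that $f_j(b_i)\ge L_j-\eta$, since then $I_i\le S_i-L_j+\eta$. If $b_i\ge a_j$, then $f_j(b_i)\ge f_j(a_j)\ge I_j\ge L_j-\eta$. If $b_i\ge4\gamma_j$, describe $X_j$ by Lemma~\ref{lem:rep} with $b=b_i$. Then $\gamma_jD\le d/4$, and Lemma~\ref{lem:br} gives
\[
L_j-\eta\le\rho+\log(1+\gamma_jD)\le f_j(b_i)+\log\big[(1-d/4)(1+d/4)\big]\le f_j(b_i).
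\]
\end{IEEEproof}

\section{Conclusions}

The explicit region $\R$ describes the equilibria of the Gaussian IC to within $0.644$ bit. It is asymptotically exact for almost all exponents, and exact for the channels of Theorem~\ref{th:exact}(a). The box of the deterministic model does not carry over, because one private power enters both a single-rate constraint and a sum-rate constraint. This rounds off the corner between them.

Two questions remain. The best uniform constant for $\R$ is known only to lie between $0.530$ and $0.644$ bit. More importantly, we have no explicit exact formula for all gains, and Theorem~\ref{th:limits}(a) shows that such a formula must go beyond $\R$. Under weak interference, that is, when $b_i<a_j$ for both $i$, Lemma~\ref{lem:sat} shows that both outputs have maximal entropy at every equilibrium. It would be interesting to know whether $\CNE$ is then the convex hull of $\R$.

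\end{document}
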